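\documentclass[10pt]{amsart}
\usepackage{palatino}
\usepackage{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\xnorm}[1]{\Vert #1 \Vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}

\title[Self-Intersections of Random Geodesics: A Short Proof]{A Short
Proof of the Fluctuation Theorem for Self-Intersections of Random
Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lalley proved that the angle-weighted number of self-intersections of
a random geodesic segment of length $t$ on a compact, negatively
curved surface fluctuates on the scale $t$, with a limit law in the
closure of the Gaussian quadratic forms. We give a short proof. For
weights that vanish near tangential crossings, the only dynamical
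facts needed are the central limit theorem and the decay of pair
correlations. One more estimate removes the vanishing condition, and
so yields the theorem for the unweighted count without symbolic
dynamics. The Gaussian limit law for localized counts follows from the
same formula.
\end{abstract}

\maketitle

\section{Fluctuations of Self-intersection Counts}\label{sec:intro}

Let $M$ be a closed, connected surface of area $|M|$ with a smooth
metric of negative curvature, and run the geodesic flow $g_t$ on the
unit tangent bundle $SM$ from a random vector whose law is the
normalized Liouville measure $\nu_L$. This gives a stationary process
$\gamma(t)$, $t\in\mathbb{R}$, whose base point $x(t)$ crosses its own
path again and again. Fix a \emph{weight}, by which we mean an even,
nonnegative, $2\pi$-periodic $C^\infty$ function $\varphi$. List the
pairs of times $0\le r_i<s_i\le t$ at which the path crosses itself
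transversally, let $\theta_i$ be the angle between $\gamma(r_i)$ and
$\gamma(s_i)$, and put
\[
 N_\varphi(t)=\sum_i\varphi(\theta_i),\qquad
 \kappa_\varphi=\frac{1}{2\pi|M|}\int_0^{2\pi}
 \varphi(\theta)|\sin\theta|\,d\theta .
\]
Lalley \cite{lalley1} showed that $N_\varphi(t)/t^2\to\kappa_\varphi/2$
almost surely. His main theorem describes the next term.

\begin{definition}
The law of a finite sum $\sum_j c_jZ_j^2$, with real $c_j$ and
independent standard normal $Z_j$, is called a \emph{Gaussian
quadratic form}. We write $\G$ for the weak closure of the set of
these laws.
\end{definition}

\begin{theorem}\label{thm:main}
For every weight $\varphi$ there is a law $\Psi\in\G$ such that, as
$t\to\infty$,
\begin{equation}\label{eq:main}
 \frac{N_\varphi(t)-\kappa_\varphi t^2/2}{t}\Longrightarrow\Psi .
\end{equation}
\end{theorem}

This is Theorem~1 of \cite{lalley1},\footnote{The centering is printed
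there as $\kappa_\varphi t^2$. The law of large numbers just quoted
forces the factor $1/2$.} without its hypothesis that $\varphi$
vanishes on some interval $[-\alpha,\alpha]$ and is positive on
$(\alpha,\pi-\alpha)$. The proof in \cite{lalley1} takes $\varphi$ to
be $\pi$-periodic (see \S2.1 there), so that $\varphi$ vanishes near
$\pi$ as well. It replaces the count by the double integral of a
smooth kernel and approximates that kernel by kernels of finite rank.
The approximation error is bounded in $L^2$, by a four-fold mixing
inequality whose proof is omitted, and the error at the two ends of
the segment is bounded using the law of large numbers. In a later
paper \cite{lalley2}, Lalley treated $\varphi\equiv1$ by symbolic
dynamics and thermodynamic formalism.

Two changes shorten the argument. First, we bound the approximation
error in $L^1$. After the kernel is expanded in eigenfunctions of the
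Laplacian, each term is a product of two ergodic integrals, so the
Cauchy--Schwarz inequality and a variance bound are enough. Second, we
do not estimate the error at the ends. The count lies between two
double integrals, and by stationarity these have the same limit law up
to an arbitrarily small translation.

The smoothed kernel, its constant marginal, the two-sided bound and
the reduction to finite rank are ideas from \cite{lalley1}; what we
need of them is proved below. Orthogonal series are a classical tool
for degenerate $U$- and $V$-statistics \cite{eagleson,rubin-vitale}.
Their use with absolutely summable coefficients for dependent data is
developed by Borisov and Volodko \cite{borisov-volodko}, and Denker
and Gordin \cite{denker-gordin} combine such series with H\"older's
inequality for measure-preserving maps. Proposition~\ref{prop:smooth}
is an instance of their method.

The argument also handles counts that are localized by a $C^\infty$
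function $f:M\to[0,\infty)$. Regard $f$ as a function on $SM$, write
$\bar F=\int F\,d\nu_L$ for any function $F$ on $SM$, and put
$N_{\varphi;f}(t)=\sum_i\varphi(\theta_i)f(x(r_i))$. The next
statement contains Theorem~2 of \cite{lalley1}, where $f$ has small
support.

\begin{theorem}\label{thm:local}
If $\varphi\not\equiv0$ and $f$ is not constant, then
$(N_{\varphi;f}(t)-\kappa_\varphi\bar f\,t^2/2)/t^{3/2}$ converges in
law to a centered Gaussian distribution with positive variance.
\end{theorem}

Sections~\ref{sec:kernel} and~\ref{sec:weak} are a complete proof of
Theorem~\ref{thm:main} for weights that vanish near $0$ and $\pi$, the
case treated by the proof in \cite{lalley1}.
Section~\ref{sec:small} is needed only for the remaining weights,
among them $\varphi\equiv1$ and those that vanish near $0$ but not
near $\pi$. Theorem~\ref{thm:local} is proved in
Section~\ref{sec:local}.

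\section{Intersection Kernel}\label{sec:kernel}

\subsection{Crossing coordinates}
Give $SM$ the Sasaki metric, whose volume is $2\pi|M|\,\nu_L$. Let
$\varrho$ be the smaller of $1$ and the injectivity radius of $M$, and
fix $0<\delta<\varrho/2$. With $R_\theta$ denoting rotation of tangent
vectors through the angle
$\theta\in\mathbb{R}/2\pi\mathbb{Z}$,\footnote{If $M$ is not
orientable, choose an orientation along the short segment through $u$.
The other choice replaces $\theta$ by $-\theta$, which affects
nothing below because weights are even.} define
\[
 \Theta(u,a,\theta,b)=(u,\;g_{-b}R_\theta g_au)
 \quad\text{on}\quad
 \Omega=\{u\in SM,\ |a|<\delta,\ \sin\theta\ne0,\ |b|<\delta\}.
\]
Thus $\Theta(u,a,\theta,b)=(u,v)$ means that the geodesics of $u$ and
$v$ cross at times $a$ and $b$, at angle $\theta$. The following is
the classical Crofton--Santal\'o computation \cite{santalo}.

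\begin{lemma}\label{lem:crofton}
The map $\Theta$ is a diffeomorphism from $\Omega$ onto an open subset
of $SM\times SM$. For fixed $u$, in these coordinates,
\[
 \nu_L(dv)=(2\pi|M|)^{-1}|\sin\theta|\,da\,d\theta\,db .
\]
\end{lemma}

\begin{proof}
Two geodesic segments of length $2\delta<\varrho$ cross transversally
at most once, so $\Theta$ is injective. It remains to show that
$(a,\theta,b)\mapsto v$ has Jacobian $|\sin\theta|$. The flow
preserves volume, so we may take $b=0$. Then $\partial_\theta v$ is a
unit vector tangent to the fiber of $SM\to M$, while $\partial_av$ and
$\partial_bv$ project to the unit vectors $g_au$ and $-R_\theta g_au$.
These span a parallelogram of area $|\sin\theta|$.
\end{proof}

\subsection{The kernel and the count}
For Theorem~\ref{thm:main}, take $f\equiv1$ in what follows. Let $p$
be a $C^\infty$ probability density with compact support in
$(-\delta,\delta)$, and define
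\begin{equation}\label{eq:K}
 K(\Theta(u,a,\theta,b))=p(a)\,p(b)\,\varphi(\theta)\,f(g_au),
 \qquad K=0\ \text{ off }\ \Theta(\Omega).
\end{equation}
This kernel is bounded and symmetric. If $\varphi$ vanishes near $0$
and $\pi$, the product in \eqref{eq:K} has compact support in
$\Omega$, so $K$ is $C^\infty$ on $SM\times SM$. For any weight,
Lemma~\ref{lem:crofton} gives the marginal
\begin{equation}\label{eq:h}
 h(u):=\int K(u,v)\,\nu_L(dv)=\kappa_\varphi\int p(a)f(g_au)\,da .
\end{equation}
Call a kernel \emph{centered} if it is symmetric and integrates to
zero in either variable when the other is fixed. Then
$K^\circ(u,v)=K(u,v)-h(u)-h(v)+\bar h$ is centered. For a function $F$
on $SM$ and a kernel $G$ write
\[
 X_t(F)=\frac1{\sqrt t}\int_0^tF(\gamma(s))\,ds,\qquad
 Q_t(G)=\frac1t\iint_{[0,t]^2}G(\gamma(r),\gamma(s))\,dr\,ds .
\]
The definition of $K^\circ$ gives
\begin{equation}\label{eq:I}
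 I(t):=\frac12\iint_{[0,t]^2}K(\gamma(r),\gamma(s))\,dr\,ds
 =\frac{\bar h\,t^2}{2}+t^{3/2}X_t(h-\bar h)+\frac t2\,Q_t(K^\circ).
\end{equation}
If $f\equiv1$ then $h\equiv\kappa_\varphi$, and the term of order
$t^{3/2}$ is absent.

\begin{lemma}\label{lem:bracket}
For $t>2\delta$ there are random variables
$N^-_t\le N_{\varphi;f}(t)\le N^+_t$ such that $N^\pm_t$ has the law
of $I(t\pm2\delta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $K(\gamma(r),\gamma(s))$ is the sum of
$p(r'-r)p(s'-s)\varphi(\theta)f(x(r'))$ over all ordered pairs
$(r',s')$ of real times at which the path crosses itself
transversally, $\theta$ being the crossing angle. Hence, for an
interval $J$, the integral
$\frac12\iint_{J^2}K(\gamma(r),\gamma(s))\,dr\,ds$ counts the weight
of each crossing with the factor $w_J(r')w_J(s')$, where
$w_J(r')=\int_Jp(r'-r)\,dr$. Since
\[
 0\le w_{[\delta,t-\delta]}\le\mathbf 1_{[0,t]}\le
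 w_{[-\delta,t+\delta]},
\]
we may take for $N^\mp_t$ the integrals for these two intervals.
Stationarity identifies their laws.
\end{proof}

\section{Weak Convergence of Fluctuations}\label{sec:weak}

\subsection{Preliminaries}
From now on $C$ and $c$ are positive constants that may change from
line to line and depend only on $M,\varphi,f,\delta,p$. We use two
standard facts about smooth functions $F,F'$ on $SM$ with $\bar F=0$.
The first is Ratner's central limit theorem \cite{ratner}: for some
$\sigma_F\ge0$,
\begin{equation}\label{eq:clt}
 X_t(F)\Longrightarrow\mathrm{Normal}(0,\sigma_F^2).
\end{equation}
The second is exponential decay of correlations
(Dolgopyat \cite{dolgopyat}; in this form,
\cite[Corollary~2.5]{liverani}):
\begin{equation}\label{eq:mix}
 |\E F(\gamma(0))F'(\gamma(s))|\le
 Ce^{-cs}\xnorm{F}_{C^1}\xnorm{F'}_{C^1}\qquad(s\ge0).
\end{equation}
Integrating \eqref{eq:mix} with $F'=F$ gives, for all $t>0$,
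\begin{equation}\label{eq:var}
 \E X_t(F)^2\le C\xnorm{F}_{C^1}^2 .
\end{equation}

The L\'evy distance $L(Y,Y')$ between the laws of $Y$ and $Y'$ is the
infimum of the $\varepsilon>0$ such that
$P(Y\le y-\varepsilon)-\varepsilon\le P(Y'\le y)\le
P(Y\le y+\varepsilon)+\varepsilon$ for all $y$. It is a complete
metric for weak convergence, and $L(Y,Y')^2\le\E|Y-Y'|$ by Markov's
inequality.

\begin{lemma}\label{lem:cauchy}
Suppose that for each $\varepsilon>0$ there is a random variable $W$
with law in $\G$ such that
$\limsup_{t\to\infty}L(Y_t,W)\le\varepsilon$. Then $Y_t$ converges in
law to an element of $\G$.
\end{lemma}

\begin{proof}
The laws of the $Y_t$ are Cauchy as $t\to\infty$, and their limit is
at distance zero from the closed set $\G$.
\end{proof}

\subsection{Smooth kernels}
Let $1=e_0,e_1,e_2,\dots$ be a real orthonormal basis of $L^2(\nu_L)$
consisting of eigenfunctions of the Laplacian $\Delta$ of $SM$, with
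eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. For $j\ge1$ we have
$\bar e_j=0$.

\begin{lemma}\label{lem:expand}
A centered $C^\infty$ kernel $G$ has a uniformly convergent expansion
\[
 G(u,v)=\sum_{i,j\ge1}a_{ij}e_i(u)e_j(v),\quad\text{with}\quad
 a_{ij}=a_{ji}\quad\text{and}\quad
 \sum_{i,j\ge1}|a_{ij}|\,\xnorm{e_i}_{C^1}\xnorm{e_j}_{C^1}
 \le C\xnorm{G}_{C^{16}} .
\]
\end{lemma}

\begin{proof}
Let $a_{ij}$ be the coefficients of $G$ in
$L^2(\nu_L\times\nu_L)$. They are symmetric, and they vanish if $i=0$
or $j=0$, because $G$ is centered. Applying $\Delta^4$ in each variable
shows that $|a_{ij}|\le C\xnorm{G}_{C^{16}}(\lambda_i\lambda_j)^{-4}$.
Since $\dim SM=3$, the Sobolev embedding $H^4\subset C^1$ gives
$\xnorm{e_j}_{C^1}\le C\lambda_j^2$, and Weyl's law
$\lambda_j\asymp j^{2/3}$ gives $\sum_{j\ge1}\lambda_j^{-2}<\infty$.
This proves the inequality. The series therefore converges uniformly,
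and its sum is $G$ because both are continuous and they agree in $L^2$.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $G$ is a centered $C^\infty$ kernel, then $Q_t(G)$ converges in law
to an element of $\G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:expand},
$Q_t(G)=\sum_{i,j\ge1}a_{ij}X_t(e_i)X_t(e_j)$. Let $Q_t^n$ be the sum
of the terms with $i,j\le n$. The Cauchy--Schwarz inequality and
\eqref{eq:var} give
\[
 \sup_{t>0}\,\E|Q_t(G)-Q_t^n|\le
 C\sum_{\max(i,j)>n}|a_{ij}|\,\xnorm{e_i}_{C^1}\xnorm{e_j}_{C^1},
\]
which tends to $0$ as $n\to\infty$. For fixed $n$, \eqref{eq:clt} and
the Cram\'er--Wold device show that $(X_t(e_j))_{1\le j\le n}$
converges in law to $BZ$, for some matrix $B$ and a standard normal
vector $Z$. So $Q_t^n\Rightarrow Z^TB^TABZ$, where
$A=(a_{ij})_{1\le i,j\le n}$. Diagonalizing $B^TAB$ by an orthogonal
matrix shows that this limit is a Gaussian quadratic form. Now apply
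Lemma~\ref{lem:cauchy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $f\equiv1$. For each $\delta$, the variable $\frac12Q_t(K^\circ)$
converges in law to some $W_\delta$ with law in $\G$. If $\varphi$
vanishes near $0$ and $\pi$, this is Proposition~\ref{prop:smooth};
for other weights it is Proposition~\ref{prop:rough} below. Let $Y_t$
be the left side of \eqref{eq:main}. By Lemma~\ref{lem:bracket} and
\eqref{eq:I}, we have $Y_t^-\le Y_t\le Y_t^+$, where $Y_t^\pm$ has the
law of
\[
 \frac{t\pm2\delta}{2t}\,Q_{t\pm2\delta}(K^\circ)
 \pm2\kappa_\varphi\delta+\frac{2\kappa_\varphi\delta^2}{t}.
\]
Thus $Y_t^\pm\Rightarrow W_\delta\pm2\kappa_\varphi\delta$. The
distribution function of $Y_t$ lies between those of $Y_t^+$ and
$Y_t^-$, so
\[
 \limsup_{t\to\infty}L(Y_t,W_\delta)\le2\kappa_\varphi\delta .
\]
Since $Y_t$ does not depend on $\delta$, which can be arbitrarily
small, Lemma~\ref{lem:cauchy} gives the theorem. \qed

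\section{Crossings at Small Angles}\label{sec:small}

If $\varphi$ does not vanish near $0$ and $\pi$, the kernel $K$ need
not be smooth. We cut it into smooth pieces according to the size of
$|\sin\theta|$, and show that their contributions decrease
geometrically.

\subsection{Near returns}
A nearly tangential crossing forces the path to pass close to an
earlier position. As is usual for such events, we treat short and long
return times separately. For $r\ge0$ let
\[
 q(r,\varepsilon)=P\{d(x(0),x(s))\le\varepsilon\text{ for some }
 s\ge\varrho\text{ with }|s-r|\le1\}.
\]

\begin{lemma}\label{lem:return}
We have $q(r,\varepsilon)\le C\varepsilon^c$ for all $r\ge0$ and
$\varepsilon>0$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon<\varrho/2$. Condition on $x(0)$ and lift it
to a point $y$ of the universal cover. On the event in question, the
lifted ray meets the $\varepsilon$-ball about a lift $y'\ne y$ with
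$d(y,y')\le r+2$. By volume comparison there are at most $Ce^{Ar}$
such lifts, for a constant $A>0$. Each ball subtends an angle at most
$C\varepsilon$ at $y$, because $d(y,y')\ge2\varrho$ and $\exp_y^{-1}$
is $1$-Lipschitz. Hence
\begin{equation}\label{eq:short}
 q(r,\varepsilon)\le Ce^{Ar}\varepsilon .
\end{equation}

Next, for $0<\eta\le1$, take $\eta$-nets of $O(\eta^{-2})$ points in
$M$ and of $O(\eta^{-1})$ times in $[r-1,r+1]\cap[0,\infty)$. On the
event defining $q(r,\eta)$, both $x(0)$ and $x(s)$ lie in the ball
$B(z,3\eta)$ for some net point $z$ and some net time $s$. The
indicator of this ball is dominated by a smooth function with mean
$O(\eta^2)$ and $C^1$ norm $O(\eta^{-1})$, so by \eqref{eq:mix}
\[
 q(r,\eta)\le C\eta^{-3}(\eta^4+\eta^{-2}e^{-cr}).
\]
Since $q$ is nondecreasing in its second argument, the choice
$\eta=\max(\varepsilon,e^{-cr/6})$ gives
$q(r,\varepsilon)\le C(\varepsilon+e^{-cr/6})$. Use this bound if
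$e^{Ar}>\varepsilon^{-1/2}$, and \eqref{eq:short} otherwise.
\end{proof}

\subsection{Four-point correlations}
Liverani's theorem \cite[Theorem~2.4]{liverani} gives
\eqref{eq:mix} with a weaker norm on $F'$. Put
\[
 d_+(u,v)=\int_0^\infty e^{\lambda s}d(g_su,g_sv)\,ds,\qquad
 |F'|_+=\sup|F'|+\sup_{0<d_+(u,v)\le\delta_0}
 \frac{|F'(u)-F'(v)|}{d_+(u,v)^\beta}.
\]
The theorem implies that for suitable $\lambda,\delta_0>0$ and
$\beta\in(0,1)$, and all smooth $F,F'$ with $\bar F=0$,
\begin{equation}\label{eq:liverani}
 |\E F(\gamma(0))F'(\gamma(s))|\le Ce^{-cs}\xnorm{F}_{C^1}|F'|_+
 \qquad(s\ge0).
\end{equation}
The norm $|\cdot|_+$ is submultiplicative. It is at most
$C\xnorm{\cdot}_{C^1}$, because $d\le Cd_+$. Composition with $g_s$
for $s\ge0$ does not increase it, because $g_s$ does not increase
$d_+$. These facts give the case of the multiple mixing inequality of
\cite[\S4.2]{lalley1} that we need.

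\begin{lemma}\label{lem:four}
Let $G$ be a centered $C^\infty$ kernel. Given times $s_1,\dots,s_4$,
arrange them in increasing order and let $D$ be the larger of the
first and last gaps. Then
\[
 |\E\,G(\gamma(s_1),\gamma(s_2))\,G(\gamma(s_3),\gamma(s_4))|
 \le C\xnorm{G}_{C^{16}}^2\,e^{-cD}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expand} it suffices to show that
$|\E\prod_jF_j(\gamma(s_j))|\le Ce^{-cD}\prod_j\xnorm{F_j}_{C^1}$ for
smooth $F_1,\dots,F_4$ of mean zero and $s_1\le\dots\le s_4$. The
isometry $u\mapsto-u$ of $SM$ reverses time, so we may assume that
$D=s_2-s_1$. Apply \eqref{eq:liverani} with $s=D$, $F=F_1$ and
$F'=\prod_{j=2}^4F_j\circ g_{s_j-s_2}$.
\end{proof}

\subsection{Dyadic decomposition}

\begin{proposition}\label{prop:rough}
For every weight $\varphi$ and every $f$, the variable $Q_t(K^\circ)$
converges in law to an element of $\G$.
\end{proposition}

\begin{proof}
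Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on
$(-\infty,1/4]$ and $\chi=1$ on $[1,\infty)$. For $k\ge0$ let $K_k$ be
the kernel \eqref{eq:K} for the weight
\[
 \varphi_k(\theta)=\varphi(\theta)
 \bigl[\chi(4^k\sin^2\theta)-\chi(4^{k-1}\sin^2\theta)\bigr].
\]
Each $K_k$ is smooth, and $K^\circ=\sum_kK_k^\circ$ pointwise, with
bounded partial sums. Write $\eta=2^{-k}$, so that
$\eta/2\le|\sin\theta|\le2\eta$ on the support of $\varphi_k$. We
claim that, uniformly in $k$ and $r\geq0$,
\begin{equation}\label{eq:pieces}
 \xnorm{K_k^\circ}_{C^{16}}\le C\eta^{-C},\qquad
 \sup|K_k^\circ|\le C,\qquad
 \E|K_k^\circ(\gamma(0),\gamma(r))|\le C\eta^c .
\end{equation}
For the first bound, note that $\Theta$ is smooth on the compact
closure of $\Omega$ and has Jacobian at least $\eta/2$ where
$\varphi_k\ne0$. By Cramer's rule the derivatives of $\Theta^{-1}$ up
to order $16$ are $O(\eta^{-C})$ on the support of $K_k$, and those of
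$\varphi_k$ are also $O(\eta^{-C})$. The second bound is clear.

For the third, \eqref{eq:h} gives $|K_k^\circ-K_k|\le C\eta$. If
$K_k(\gamma(0),\gamma(r))\ne0$, then
$\gamma(r+b)=R_\theta\gamma(a)$ with $|a|,|b|<\delta$ and
$0<|\sin\theta|\le2\eta$. So $\gamma(r+b)$ is within $C\eta$ of
$\pm\gamma(a)$. Flowing for time $\mp a$ shows that $\gamma(s)$ is
within $C\eta$ of $\pm\gamma(0)$, where $s=r+b\mp a$. Here $|s-r|<1$.
Also $s\ge\varrho$, because the times $a$ and $r+b$ bound a geodesic
loop, which forces $r+b-a\ge2\varrho$. The probability that
$K_k(\gamma(0),\gamma(r))\ne0$ is therefore at most $q(r,C\eta)$, and
Lemma~\ref{lem:return} completes the proof of \eqref{eq:pieces}.

By Lemma~\ref{lem:four}, \eqref{eq:pieces}, symmetry and stationarity,
\[
 |\E\,K_k^\circ(\gamma(s_1),\gamma(s_2))\,
 K_k^\circ(\gamma(s_3),\gamma(s_4))|
 \le C\min(\eta^c,\ \eta^{-C}e^{-cD})\le C\eta^{c'}e^{-c'D}
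\]
for some $c'>0$. The last step uses $\min(y,z)\le y^{1-\tau}z^\tau$
with a small fixed $\tau>0$. As in \cite[\S4.4]{lalley1}, the integral
of $e^{-c'D}$ over $[0,t]^4$ is at most $Ct^2$: fix the two middle
times and integrate over the two outer gaps. Thus
$\E Q_t(K_k^\circ)^2\le C2^{-c'k}$ for all $t>0$, and so
\[
 \sup_{t>0}\,\E\Bigl|Q_t(K^\circ)-
 Q_t\Bigl(\sum_{k\le n}K_k^\circ\Bigr)\Bigr|
 \le C\sum_{k>n}2^{-c'k/2}\longrightarrow0\qquad(n\to\infty).
\]
Proposition~\ref{prop:smooth} applies to each partial sum, and
Lemma~\ref{lem:cauchy} finishes the proof.
\end{proof}

\section{Central Limit Theorem for $N_{\varphi;f}(t)$}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\delta$ and put $F=f-\bar f$. By \eqref{eq:h},
$\bar h=\kappa_\varphi\bar f$ and
$X_t(h-\bar h)=\kappa_\varphi X_t(F)+O(t^{-1/2})$. The variables
$Q_t(K^\circ)$ converge in law, by Proposition~\ref{prop:smooth}
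or~\ref{prop:rough}. Hence \eqref{eq:I} and \eqref{eq:clt} give, for
either sign,
\[
 \frac{I(t\pm2\delta)-\kappa_\varphi\bar f\,t^2/2}{t^{3/2}}
 \Longrightarrow\mathrm{Normal}(0,\kappa_\varphi^2\sigma_F^2).
\]
By Lemma~\ref{lem:bracket}, the same holds with $N_{\varphi;f}(t)$ in
place of $I(t\pm2\delta)$.

It remains to see that the variance is positive. We have
$\kappa_\varphi>0$ because $\varphi\not\equiv0$. The constant
$\sigma_F$ vanishes only if $F$ integrates to zero along every closed
geodesic \cite{ratner,livsic}. By the theorem of Guillemin and Kazhdan
\cite{guillemin-kazhdan}, applied to the orientable double cover if
necessary, a smooth function on $M$ with this property is identically
zero. Since $f$ is not constant, $\sigma_F>0$.
\end{proof}

\end{document}
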